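\documentclass[aps,prd,10pt,nofootinbib,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\bE}{\bm{E}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bA}{\bm{A}}
\newcommand{\hE}{\hat{\bm{E}}}
\newcommand{\hp}{\hat{\bm{p}}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Polynomial spatially covariant gravity with two degrees of freedom:\\
A nonperturbative classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spatially covariant gravity (SCG) is a natural place to look for theories that have, like general relativity (GR), only two degrees of freedom (DOFs). Five polynomial Lagrangians with up to $d=3$ derivatives were recently found to have no scalar mode through cubic order in cosmological perturbations, and it was left open whether they are exact. In this work we answer this question by analyzing the two Hamiltonian 2-DOF conditions nonperturbatively. We allow all parity-even monomials with $d\leq3$, together with a polynomial of any degree in the extrinsic curvature. We find that every acceleration term must vanish and that the solutions form three classes. The only class that can be close to GR is the known quadratic theory, up to field redefinitions, so it admits no cubic term. The second class contains explicit exact theories of any degree in the extrinsic curvature, and the third is characterized by two algebraic identities. Of the five candidates, three are excluded, one survives only without its cubic terms, and one survives on a subfamily that we determine. We also show how a candidate with a GR limit can be made exact by adding terms with $d\geq4$.
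\end{abstract}

\maketitle

\section{Introduction}

Modifications of general relativity (GR) are studied both as models of cosmic acceleration and as tests of how rigid the theory is. Most of them introduce new degrees of freedom (DOFs). A smaller family keeps only the two polarizations of gravitational waves. Such 2-DOF theories carry no additional radiation, yet they can depart from GR on cosmological scales.

Lovelock's theorem \cite{Lovelock} leaves no room for them among generally covariant metric theories with second-order equations in four dimensions. The usual way out is to give up time diffeomorphisms. This leads to spatially covariant gravity (SCG) \cite{Gao1,Gao2}, whose Lagrangians are built from the lapse and from the intrinsic and extrinsic geometry of a preferred foliation. A generic theory of this kind has one scalar mode besides the two tensor modes.

The scalar mode is absent in the cuscuton theory \cite{Cuscuton}, and the same idea underlies the extended cuscuton \cite{Iyonaga} and minimally modified gravity \cite{LinMuk,MukNoui,YaoAux}. Within SCG, Gao and Yao \cite{GaoYao} derived two Hamiltonian conditions for removing this mode and solved them for a Lagrangian quadratic in the extrinsic curvature. At higher degree the Legendre transformation is no longer available in closed form, which has been the main obstacle to going further.

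Hu and Gao \cite{HuGao} therefore turned to cosmological perturbations, ordering the monomials in the Lagrangian by their number $d$ of derivatives. Yu, Hu and Gao \cite{YHG} carried the analysis of the $d=3$ terms to cubic order in scalar perturbations. They obtained five actions, two of which have a GR limit, and left open whether the scalar mode stays absent at higher orders. Those two actions have since been applied to scalar-induced gravitational waves \cite{Feng}, with the DOF count still understood perturbatively.

In this work we treat the conditions of Ref.~\cite{GaoYao} exactly, for a model that contains that of Ref.~\cite{YHG}. The Legendre transformation is never needed explicitly. We evaluate the conditions on a few exact solutions of the constraints, chosen so that the terms of the Lagrangian can be isolated one at a time. The problem then reduces to a Hamilton--Jacobi equation, whose polynomial solutions can all be found. The outcome is a necessary and sufficient criterion, a uniqueness theorem for the theories close to GR, an explicit family of exact higher-degree theories, and a verdict on each of the five candidates.

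The plan of the paper is as follows. Section~\ref{sec:2} introduces the model, the 2-DOF conditions and the candidates. Section~\ref{sec:3} derives the classification, which is summarized in Sec.~\ref{sec:summary}. Section~\ref{sec:4} applies it to known theories, and Sec.~\ref{sec:5} concludes. Two appendices hold the test configurations and one technical case. We work in vacuum, and Latin indices are spatial.

\section{From perturbative candidates to exact conditions}\label{sec:2}

\subsection{The polynomial-type model}

Let $N$ be the lapse, $h_{ij}$ the spatial metric, $R_{ij}$ its Ricci tensor, $K_{ij}$ the extrinsic curvature and $a_i=\nabla_i\ln N$ the acceleration. A hat denotes the traceless part. In the notation of Ref.~\cite{YHG}, we consider $S=\int\dd t\,\dd^3x\,N\sqrt h\,\mathcal L$ with
\begin{align}
\mathcal L={}&\mathcal F(t,N,K_{ij})+h_2R+\tilde b_2a_ia^i+c_1^{(1;1,0)}R^{ij}\hat K_{ij}+\tfrac13J_3RK\nonumber\\
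&+c_1^{(0;1,1)}\hat K_{ij}\nabla^ia^j+\tfrac13f_3K\nabla_ia^i+c_2^{(0;3,0)}\hat K_{ij}a^ia^j+\tfrac13\tilde b_3Ka_ia^i .\label{model}
\end{align}
Here $\mathcal F$ is a scalar polynomial in $K_{ij}$ of any degree. All coefficients depend on $(t,N)$, and we take them to be analytic in $N$. For cubic $\mathcal F$ this is the general parity-even Lagrangian with $d\leq3$, including the term linear in $K$ that was omitted in Ref.~\cite{YHG}.

It is convenient to use the velocity $E_{ij}=NK_{ij}$, which does not contain the lapse. Then $L\equiv N\mathcal L$ reads
\begin{align}
L={}&F(t,N,E_{ij})+(\gamma E+\eta)R+\gamma_1G^{ij}E_{ij}
+\big(f_1\hat E^{ij}+f_2Eh^{ij}\big)\nabla_i\nabla_jN+\Psi^{ij}\nabla_iN\nabla_jN,\label{L}\\
\Psi^{ij}={}&g_1\hat E^{ij}+(g_2E+g_0)h^{ij},
\end{align}
where $E=h^{ij}E_{ij}$, $G_{ij}$ is the spatial Einstein tensor, $F=N\mathcal F$, and
\begin{gather}
\eta=Nh_2,\qquad\gamma_1=c_1^{(1;1,0)},\qquad\gamma=\tfrac16(2J_3+\gamma_1),\qquad
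f_1=\frac{c_1^{(0;1,1)}}{N},\qquad f_2=\frac{f_3}{3N},\nonumber\\
g_0=\frac{\tilde b_2}{N},\qquad g_1=\frac{c_2^{(0;3,0)}-c_1^{(0;1,1)}}{N^2},\qquad g_2=\frac{\tilde b_3-f_3}{3N^2}.
\end{gather}
Boldface denotes symmetric tensors and a dot their full contraction. We write $\hE^2$ and $\hE^3$ for the traces of the square and cube of $\hat E^i_j$. A prime means $\partial/\partial N$ at fixed $\bE$, and a subscript $E$ means $\partial/\partial E$ at fixed $\hE$. The gradient of $F$ with respect to $\bE$ is $\partial F=\hat\partial F+F_E\bh$. Rotational invariance gives
\begin{equation}
F=P(t,N,E)+\Omega(t,N,E)\,\hE^2+O(\hE^3).\label{expand}
\end{equation}

\subsection{Hamiltonian and degeneracy conditions}\label{sec:cond}

The momentum conjugate to $h_{ij}$ is $\sqrt h\,p^{ij}/2$, with $\bp=\partial L/\partial\bE$. We write $\bp=\hp+p\,\bh$, so that $p$ is one third of the trace and $\bp\cdot\bE=\hp\cdot\hE+pE$. Where the Hessian $M=\partial^2F/\partial\bE^2$ is invertible, the Hamiltonian is $H=\int\dd^3x\sqrt h\,(\bp\cdot\bE-L)$, apart from the shift term. The shift and the lapse impose
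\begin{equation}
\nabla_jp^{ij}\approx0,\qquad\mathcal C\equiv\frac1{\sqrt h}\frac{\delta H}{\delta N}\approx0 .\label{constraints}
\end{equation}
We call the second equation the lapse constraint and set $\mathcal C[u]=\int\dd^3x\sqrt h\,u\,\mathcal C$. The two conditions of Gao and Yao [Eqs.~(66) and (74) of Ref.~\cite{GaoYao}, after their auxiliary tensor is eliminated] are
\begin{align}
\mathcal S[n]&\equiv\frac{\dd^2}{\dd\epsilon^2}H[N+\epsilon n]\Big|_{\epsilon=0}\approx0,\label{first}\\
\mathcal J[u,v]&\equiv\{\mathcal C[u],\mathcal C[v]\}\approx0,\label{second}
\end{align}
for all compactly supported $n$, $u$ and $v$. See also Ref.~\cite{MukNoui}.

If the first condition fails, $\mathcal C$ is an equation for the lapse and there are three DOFs. If only the second fails, the preservation of $\mathcal C$ is a differential equation for the lapse. Locally it places no further restriction on $(h_{ij},p^{ij})$, so five phase-space functions per point remain instead of four \cite{LiPang,HKL}. If both hold, the count of Ref.~\cite{GaoYao} gives two DOFs, or fewer should the chain of constraints be longer than generic.

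This is a local notion. In special theories that violate \eqref{second}, such as the $\lambda R$ model \cite{Bellorin}, global conditions on the slices can remove the extra mode. Those theories are not counted as 2-DOF in Refs.~\cite{GaoYao,HuGao,YHG}, and we do not count them here.

We assume that the constraints have a spatially flat isotropic (FLRW) solution on which
\begin{equation}
\Omega\,P_{EE}\neq0,\qquad(\partial_EL',\,\partial_RL')\neq(0,0).\label{regular}
\end{equation}
The first inequality says that $M$ is invertible, and the second that the Friedmann equation is regular. For the candidates of Ref.~\cite{YHG} both follow from the nondegeneracy assumed there. We say that \eqref{model} is a \emph{2-DOF theory} if \eqref{first} and \eqref{second} hold on every local solution of \eqref{constraints} for which $N$, $\nabla_iN$, $\nabla_i\nabla_jN$, $E_{ij}$ and $R_{ij}$ are close to their background values. No expansion is made. The restriction to a neighborhood selects a branch of the constraints, and it can only strengthen the no-go results. Time enters the conditions only as a parameter.

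\subsection{Candidates from the cubic-order analysis}\label{sec:cand}

Set $\chi=1+C_2N$ and $\sigma=C_5-2C_2N$, where $B_i$, $C_i$ and $D_i$ denote functions of time and $C_1C_2\neq0$. All five actions of Ref.~\cite{YHG} have $f_1=f_2=g_0=g_2=0$, $\eta=C_3+C_4N$ and
\begin{equation}
F=B_1+B_2N+\frac{C_1E^2}{3\chi}+\frac{D_1E^3}{9\chi^2}+(\omega+wE)\hE^2+c\,\hE^3,\label{candF}
\end{equation}
with $c=c_1^{(0;3,0)}/N^2$ arbitrary.\footnote{The final actions of Ref.~\cite{YHG} display $c_1^{(1;1,0)}R^{ij}K_{ij}$. The definition of $J_3$ there, and the form quoted in Ref.~\cite{Feng}, show that $\hat K_{ij}$ is meant.} With $\Gamma=\gamma_1+2D_3$, the remaining data that we need are as follows.
\begin{itemize}
\item $S^{\rm A1}$ and $S^{\rm A2}$ have $C_4\neq0$, $g_1=0$, $\gamma=\Gamma/6$ and, in the parametrization of Ref.~\cite{Feng},
\begin{equation}
\omega=\frac{C_1}{\sigma},\qquad w=\frac{D_1\sigma+D_2}{\chi\sigma^2},\qquad\Gamma=\frac{6C_4D_2}{C_1C_2\sigma}.\label{candA}
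\end{equation}
The first has $D_1=0$. The second has $D_2=0$ and $D_1\neq0$.
\item $S^{\rm B1}$ has $C_4=g_1=0$, an arbitrary $\Gamma\neq0$, $\gamma=\Gamma/6$, $\omega=\Gamma^2/C_5$ and $w\propto C_6\Gamma^2/\chi$.
\item $S^{\rm B2}$ has $C_4=g_1=0$, an arbitrary $\Gamma\neq0$, $D_4\neq0$ and
\begin{equation}
\gamma=\frac\Gamma6+\frac{D_4}{3C_2\chi},\qquad\omega=\frac{C_1C_2^2\Gamma^2\chi}{C_1C_2^2C_5\chi-8D_4^2}.\label{candB2}
\end{equation}
\item $S^{\rm C}$ arises in the branch $c_2^{(0;3,0)}\neq0$, so it has $g_1\neq0$.
\end{itemize}

\section{Degeneracy conditions at the nonperturbative level}\label{sec:3}

\subsection{Terms with the acceleration or the Ricci tensor}\label{sec:acc}

Let $\delta\bp$ be the first variation of $\partial L/\partial\bE$, and $\delta^2L$ the second variation of $L$, under $N\to N+\epsilon n$ at fixed $\bE$. At fixed momentum, $\bE$ changes by $-M^{-1}\delta\bp$. Hence
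\begin{equation}
\mathcal S[n]=\int\dd^3x\sqrt h\,\big(\delta\bp\cdot M^{-1}\delta\bp-\delta^2L\big).\label{S}
\end{equation}

We first evaluate this on the homogeneous configurations of Appendix~\ref{app:hom}. There $N$ is constant, $E_{ij}$ and $R_{ij}$ are diagonal and divergence-free, and the only constraint left is $L'=0$. Choose $\hE=0$. Then $L'$ does not involve $\hat R_{ij}$, so $\hat R_{ij}$ can be varied while $N$, $E$ and $R$ are held fixed. By \eqref{regular}, such solutions exist for all $N$ near its background value. On them,
\begin{equation}
\delta\bp\cdot M^{-1}\delta\bp=\frac{(\delta\hp)^2}{2\Omega}+\frac{(\delta p)^2}{P_{EE}},\qquad
\delta\hat p_{ij}=\gamma_1'\hat R_{ij}n+f_1\big(\nabla_i\nabla_j-\tfrac13h_{ij}\nabla^2\big)n,
\end{equation}
and $\delta p$ equals $f_2\nabla^2n$ plus a multiple of $n$. Neither this multiple nor $\delta^2L$ depends on $\hat R_{ij}$. Integration by parts gives $\int\nabla_i\nabla_jn\nabla^i\nabla^jn=\int[(\nabla^2n)^2-R^{ij}\nabla_in\nabla_jn]$, and therefore
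\begin{align}
\mathcal S[n]=\int\dd^3x\sqrt h\,\bigg\{&\Big(\frac{f_1^2}{3\Omega}+\frac{f_2^2}{P_{EE}}\Big)(\nabla^2n)^2
-\Big[\frac{f_1(f_1+2\gamma_1')}{2\Omega}\hat R^{ij}+z_1h^{ij}\Big]\nabla_in\nabla_jn\nonumber\\
&+\Big[\frac{\gamma_1'^2}{2\Omega}\hat R_{ij}\hat R^{ij}+z_0\Big]n^2\bigg\},\label{Shom}
\end{align}
with $z_0$ and $z_1$ independent of $\hat R_{ij}$.

The three terms define differential operators of different orders, so each must vanish. The last term gives $\gamma_1'=0$. The traceless part of the middle term then gives $f_1=0$, and the first term gives $f_2=0$. The first term alone reproduces the relation that defines Case II of Refs.~\cite{HuGao,YHG}. It is the anisotropy of the spatial curvature that rules this case out.

Next, switch on a small diagonal $\hE\neq0$ and adjust $E$ or $R$ to keep $L'=0$, as \eqref{regular} allows. The only derivative term left in \eqref{S} is $-2\Psi^{ij}\nabla_in\nabla_jn$. Thus $g_1=0$, and $g_2E+g_0=0$ on these solutions.

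Suppose that $g_2\neq0$. On a general configuration, the part of the integrand of \eqref{S} quadratic in $\nabla_in$ is now
\begin{equation}
4g_2^2\,(\bh\cdot M^{-1}\bh)(\nabla^iN\nabla_in)^2-2(g_2E+g_0)\nabla^in\nabla_in .
\end{equation}
Appendix~\ref{app:lapse} provides solutions with $g_2E+g_0\neq0$. On them this expression is nonzero for $\nabla_in$ orthogonal to $\nabla_iN$, which contradicts \eqref{first}. Hence $g_2=0$, and then $g_0=0$.

Finally, since $\gamma_1$ depends only on time, $\sqrt h\,\gamma_1G^{ij}E_{ij}$ equals $\frac12\sqrt h\,R\,\partial_t\gamma_1$ up to a total derivative and can be absorbed into $\eta$. Dropping a total derivative is a canonical transformation and does not affect \eqref{first} or \eqref{second}. We conclude that every 2-DOF theory can be written as
\begin{equation}
L=F(t,N,\bE)+(\gamma E+\eta)R.\label{reduced}
\end{equation}

\subsection{Form of the lapse constraint}\label{sec:form}

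For \eqref{reduced} we have $\bp=\partial F+\gamma R\,\bh$ and
\begin{equation}
\mathcal C=-(F'+\ell R),\qquad\ell\equiv\gamma'E+\eta'.
\end{equation}
Regard $\mathcal C$ as a function of $(N,\bp,R)$. With $\bA=\partial F'+\gamma'R\,\bh$, its derivatives are
\begin{equation}
\Delta\equiv\frac{\partial\mathcal C}{\partial N}=\bA\cdot M^{-1}\bA-L'',\qquad
\mathcal C_R\equiv\frac{\partial\mathcal C}{\partial R}=\gamma\,\bh\cdot M^{-1}\bA-\ell .\label{Delta}
\end{equation}
Let $\Sigma$ be the set $\mathcal C=0$ near the background. By \eqref{regular} it is a connected analytic hypersurface, and each of its points is realized by a homogeneous solution. Since $\mathcal S[n]=\int\dd^3x\sqrt h\,\Delta n^2$, the first condition is equivalent to $\Delta=0$ on $\Sigma$.

If $\mathcal C_R$ vanishes on all of $\Sigma$, we say that the theory is in Class 3. Otherwise an open piece of $\Sigma$ is a graph $R=\rho(t,N,\bp)$. Then $\partial\rho/\partial N=-\Delta/\mathcal C_R=0$, so $\mathcal C$ is a nonzero multiple of $R-\rho(t,\bp)$. The multiplier can be absorbed into the test functions. Only the term $(\nabla^i\nabla^j-h^{ij}\nabla^2)\delta h_{ij}$ in $\delta R$ survives the antisymmetrization in the bracket, and we find
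\begin{equation}
\mathcal J[u,v]\approx2\int\dd^3x\sqrt h\,(v\nabla_iu-u\nabla_iv)V^i,\qquad
V^i=\nabla_j\Big(D\frac{\partial\rho}{\partial\bp}\Big)^{ij},\label{V}
\end{equation}
where $D\bm q\equiv\bm q-\bh\,\mathrm{tr}\,\bm q$. The second condition is therefore $V^i\approx0$.

This condition fixes $\rho$. The argument is a variant of the rigidity results for the Hamiltonian constraint in Refs.~\cite{HKT,Farkas,Gomes,Cuttell}. We give it in full because we assume neither a particular constraint algebra nor a quadratic dependence on $\bp$.

Let $T=D\,\partial^2\rho/\partial\bp^2$, which is a linear map on symmetric tensors. Take any vector $\xi$ and any unit vector $k$ orthogonal to it. By Appendix~\ref{app:mom}, the constraints have a solution that takes any prescribed value of $\bp$ at a point and has $\nabla_lp_{ij}=k_l\xi_i\xi_j$ there. At that point $V^i=k_j[T(\xi\xi)]^{ij}$. This must vanish for every $k\perp\xi$, so
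\begin{equation}
T(\xi\xi)=\tau_\xi\,\xi\xi
\end{equation}
for some number $\tau_\xi$. For independent $\xi$ and $\zeta$, apply $T$ to the identity
\begin{equation}
(\xi+\zeta)(\xi+\zeta)+(\xi-\zeta)(\xi-\zeta)=2\xi\xi+2\zeta\zeta .
\end{equation}
The mixed terms give $\tau_{\xi+\zeta}=\tau_{\xi-\zeta}$, and the others then give $\tau_\xi=\tau_\zeta$. The tensors $\xi\xi$ span all symmetric tensors, so $\partial^2\rho/\partial\bp^2=\tau(\bp)D^{-1}$.

In a basis $a,b,c=1,\dots,6$, the symmetry of third derivatives requires $\partial_a\tau\,D^{-1}_{bc}=\partial_b\tau\,D^{-1}_{ac}$. Contracting with $D^{bc}$ gives $5\,\partial_a\tau=0$. Integrating, and using rotational invariance, we obtain
\begin{equation}
R=\rho(t,\bp)=\frac\kappa4\Big(\hp^2-\frac32p^2\Big)+\mu p+\Lambda,\label{rho}
\end{equation}
with $\kappa$, $\mu$ and $\Lambda$ functions of time. By analyticity this holds on all of $\Sigma$. Conversely, if $\Sigma$ is given by \eqref{rho}, then $\Delta\approx0$ and $V^i=\frac\kappa2\nabla_jp^{ij}\approx0$, so both conditions hold. We call $\kappa\neq0$ Class 1 and $\kappa=0$ Class 2.

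It remains to find the Lagrangians that lead to \eqref{rho}. There are two possibilities.
\begin{itemize}
\item \textbf{$\ell$ is not the zero function.} Then $\ell$ cannot vanish on all of $\Sigma$. If it did, $\Sigma$ would be the set $E=-\eta'/\gamma'$ with $R$ free, and at $\hE=0$ the polynomial $\Delta$ in $R$ would have the nonzero leading term $\gamma'^2R^2/P_{EE}$. We may therefore solve the constraint for $R$, and \eqref{rho} becomes the Hamilton--Jacobi equation
\begin{equation}
\mathcal R=\rho(\partial F+\gamma\mathcal R\,\bh),\qquad\mathcal R\equiv-F'/\ell .\label{HJ}
\end{equation}
Both sides are rational in $\bE$, so the equation holds for all $\bE$.
\item \textbf{$\ell$ is the zero function.} Then $\mathcal C$ depends on $\bp$ and $R$ only through $\bp-\gamma R\,\bh$, so $\rho(\bp+s\gamma\bh)=\rho(\bp)+s$ for all small $s$. This requires
\begin{equation}
\kappa=0,\qquad\mu\gamma=1.\label{lzero}
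\end{equation}
\end{itemize}

\subsection{Class 1}

Here $\kappa\neq0$, so \eqref{HJ} applies. Adding $E$ times a function of time to $L$ shifts $p$. Up to a total derivative it changes $L$ only by a function of time. We use this freedom to set $\mu=0$.

Appendix~\ref{app:gamma} shows that \eqref{HJ} has no polynomial solution with $\gamma\neq0$. Hence $\gamma=0$ and $\eta'\neq0$. Using $\eta$ in place of $N$, we have
\begin{equation}
\frac{\partial F}{\partial\eta}=-\frac\kappa4\Big[(\hat\partial F)^2-\frac32F_E^2\Big]-\Lambda .\label{HJ1}
\end{equation}
Suppose that $F$ has degree $n\geq3$, with top-degree part $F_n$. Since $2n-2>n$, the terms of degree $2n-2$ on the right must cancel among themselves:
\begin{equation}
(\hat\partial F_n)^2=\tfrac32(\partial_EF_n)^2 .\label{eikonal}
\end{equation}
Write $F_n=E^{n-m}\varphi_m(\hE)+\cdots$, where $\varphi_m\neq0$ is homogeneous of degree $m$ and the dots have higher degree in $\hE$. Rotational invariance excludes any term linear in $\hE$. If $m=0$, then at $\hE=0$ the left side of \eqref{eikonal} vanishes and the right side does not. If $m\geq2$, the left side contains the nonzero term $E^{2n-2m}(\hat\partial\varphi_m)^2$ of degree $2m-2$ in $\hE$, while the right side starts at degree $2m$ or higher. Both cases are impossible, so $F$ is quadratic.

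Put $F=\omega\hE^2+bE^2+b_1E+b_0$, where $\omega b\neq0$ by \eqref{regular}. Equation~\eqref{HJ1} becomes
\begin{equation}
\partial_\eta\omega=-\kappa\omega^2,\qquad\partial_\eta b=\tfrac32\kappa b^2,\qquad
\partial_\eta b_1=\tfrac32\kappa bb_1,\qquad\partial_\eta b_0=\tfrac38\kappa b_1^2-\Lambda .
\end{equation}
The general solution gives
\begin{equation}
L=\frac{\hE^2}{s_2}-\frac23\frac{(E-\nu)^2}{s_1}+\eta(R-\Lambda)+\beta_0,\qquad s_{1,2}\equiv\kappa\eta+\beta_{1,2},\label{class1}
\end{equation}
where $\nu$ and $\beta_{0,1,2}$ are functions of time. This Lagrangian has $\mathcal C=\eta'(\rho-R)$, so it satisfies both conditions.

\subsection{Class 2}

Here the constraint is $R=\mu p+\Lambda$. That a linear combination of $R$ and $p$ commutes with itself was noted, for auxiliary constraints, in Ref.~\cite{YaoAux}.

If $\ell$ is not the zero function, \eqref{HJ} reads $(1-\mu\gamma)\mathcal R=\mu F_E+\Lambda$. The factor $1-\mu\gamma$ cannot vanish identically, since $F_E$ would then be constant, against \eqref{regular}. Define
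\begin{equation}
\lambda=\gamma E+\eta,\qquad y=E-\mu\lambda,\qquad F=F_0(t,N,\hE,y)-\Lambda\lambda .
\end{equation}
Then $\mathcal R=\mu\,\partial_yF_0+\Lambda$ and $F'=\partial_NF_0-\ell\,(\mu\,\partial_yF_0+\Lambda)$. The equation $F'=-\ell\mathcal R$ therefore says precisely that $\partial_NF_0=0$, and we obtain
\begin{equation}
L=F_0(t,\hE,E-\mu\lambda)+\lambda(R-\Lambda),\label{class2}
\end{equation}
with $F_0$ an arbitrary scalar polynomial. Conversely, this Lagrangian has $\mathcal C=-\ell\,(R-\mu p-\Lambda)/(1-\mu\gamma)$, so both conditions hold wherever $\ell\neq0$.

If $\ell$ is the zero function, \eqref{lzero} turns the constraint into $p-\gamma R=-\gamma\Lambda$. Since $p-\gamma R=F_E$, the theory is in Class 2 if and only if
\begin{equation}
\gamma\neq0\quad\text{and}\quad F_E=p_*(t)\ \text{on }\Sigma\label{class2b}
\end{equation}
for some function $p_*$ of time alone.

\subsection{Class 3}

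Here $\mathcal C_R=0$ on $\Sigma$. Every term in $\mathcal J$ that survives the antisymmetrization contains $\mathcal C_R$ or one of its spatial derivatives, so the second condition is automatic. The theory is 2-DOF if and only if
\begin{equation}
\bA\cdot M^{-1}\bA=L'',\qquad\gamma\,\bh\cdot M^{-1}\bA=\ell\qquad\text{on }\Sigma.\label{class3}
\end{equation}
The lapse constraint is then a condition on $\bp$ alone. An example of any degree is
\begin{equation}
L=\vartheta(t,N)\,F_0\big(t,\bE/\vartheta\big)+\eta(t)R,
\end{equation}
whose Hamiltonian density is $\vartheta F_0^*(t,\bp)-\eta R$, with $F_0^*$ the Legendre transform of $F_0$.

\subsection{Summary of the explicit actions}\label{sec:summary}

We have proved the following statement.

\medskip\noindent\textbf{Theorem.} \emph{Under the assumptions of Sec.~\ref{sec:cond}, the model \eqref{model} is a 2-DOF theory if and only if, up to a total derivative, it has the form \eqref{reduced} and belongs to one of the following classes.}
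\begin{enumerate}
\item \emph{The action is}
\begin{equation}
S^{(1)}=\int\dd t\,\dd^3x\,N\sqrt h\bigg[\frac{N\hat K_{ij}\hat K^{ij}}{\kappa\eta+\beta_2}
-\frac23\frac{N}{\kappa\eta+\beta_1}\Big(K-\frac\nu N\Big)^2+\frac\eta N(R-\Lambda)+\frac{\beta_0}N\bigg],\label{S1}
\end{equation}
\emph{with $\kappa\neq0$ and $\eta'\neq0$.}
\item \emph{Either the action is}
\begin{equation}
S^{(2)}=\int\dd t\,\dd^3x\,\sqrt h\,\Big[F_0\big(t,N\hat K_{ij},NK-\mu\lambda\big)+\lambda(R-\Lambda)\Big],\qquad\lambda=\gamma NK+\eta,\label{S2}
\end{equation}
\emph{with $F_0$ any scalar polynomial and $\ell\neq0$ on the background, or $\gamma'=\eta'=0$ and \eqref{class2b} holds.}
\item \emph{The algebraic identities \eqref{class3} hold.}
\end{enumerate}
\emph{Here $\gamma$ and $\eta$ are functions of $(t,N)$, while $\kappa$, $\mu$, $\nu$, $\Lambda$ and $\beta_{0,1,2}$ are functions of $t$.}
\medskip

The criteria \eqref{class2b} and \eqref{class3} can be checked directly for any given Lagrangian, but we have not listed all their solutions. This does not affect the theories close to GR, for the following reason. In GR the lapse constraint depends on both $R$ and $\hp^2$. This property persists under any change of the coefficients that is small together with its first derivative in $N$. In Class 2 the constraint does not involve $\hp$, and in Class 3 it does not involve $R$.

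\medskip\noindent\textbf{Corollary.} \emph{A 2-DOF theory of the form \eqref{model} whose lapse constraint depends on both $R$ and $\hp$ is given by \eqref{S1}, up to a total derivative. This applies in particular to every such theory close to GR. It contains no acceleration, no $d=3$ term and no higher power of $K_{ij}$.}

\section{Relations with other theories}\label{sec:4}

\subsection{The five cubic-order candidates}

We now apply the theorem to the data of Sec.~\ref{sec:cand}.

\begin{itemize}
\item \textbf{$S^{\rm A1}$ and $S^{\rm A2}$.} The requirement $\gamma_1'=0$ forces $D_2=0$, and hence $\gamma=0$. Then $\mathcal C_R=-C_4\neq0$, which excludes Class 3. In Class 2 with $\gamma=0$, the coefficient of $\hE^2$ would be a polynomial in $\eta$, whereas $\omega=C_1/\sigma$ is not. Only Class 1 remains, and it requires $D_1=c=0$. Thus $S^{\rm A2}$ is never a 2-DOF theory, and $S^{\rm A1}$ is one if and only if $D_2=c_1^{(0;3,0)}=0$. In particular, the interaction $\hat K^i_j\hat K^j_k\hat K^k_i$ studied in Ref.~\cite{Feng} is not compatible with the exact conditions.

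\item \textbf{$S^{\rm B1}$.} Again $\gamma_1'=0$ is required. Then $\ell$ is the zero function and $\gamma\neq0$. On the background $\mathcal C_R=\gamma P'_E/P_{EE}\neq0$, so the criterion is \eqref{class2b}. With $y=E/\chi$, and up to a function of time,
\begin{equation}
F=\chi P_0(y)+(\omega+w_0y)\hE^2+c\,\hE^3,\qquad F'=c'\hE^3+C_2\big[P_0(y)-yF_E\big].
\end{equation}
Here $P_0=B_2/C_2+C_1y^2/3+D_1y^3/9$, and $\omega$ and $w_0\propto C_6$ do not depend on $N$. The equation $F_E=\partial_yP_0+w_0\hE^2/\chi=p_*$ determines $y$ in terms of $\hE^2$ and $N$. Since $\hE^3$ is independent of $\hE^2$, the equation $F'=0$ then forces $c'=0$. It also gives $P_0(y)=p_*y$, so $y$ is constant on $\Sigma$ and $w_0=0$. Conversely, if $c'=w_0=0$, then $y$ and $F_E$ are constant on $\Sigma$. Thus $S^{\rm B1}$ is a 2-DOF theory if and only if
\begin{equation}
C_6=0,\qquad\partial_Nc_1^{(1;1,0)}=0,\qquad\partial_N\big(c_1^{(0;3,0)}/N^2\big)=0 .
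\end{equation}

\item \textbf{$S^{\rm B2}$.} With $\gamma_1'=0$, Eq.~\eqref{candB2} gives $\gamma'\neq0$ and $\omega'\neq0$, while $\eta'=0$. Hence $\mathcal R=-F'/(\gamma'E)$ has a pole at $E=0$ for generic small $\hE$. The rational function $\Delta=\gamma'^2(\bh\cdot M^{-1}\bh)\mathcal R^2+O(\mathcal R)$ then has a double pole, because $\bh\cdot M^{-1}\bh=3\chi/(2C_1)\neq0$ at $\bE=0$. It cannot vanish on an open set, so the first condition fails.

\item \textbf{$S^{\rm C}$.} Since $g_1\neq0$, the first condition fails.
\end{itemize}

These results do not conflict with the calculation of Ref.~\cite{YHG}. Obstructions such as $\gamma_1'^2\hat R_{ij}\hat R^{ij}n^2$ and $g_1\hat E^{ij}\nabla_in\nabla_jn$ vanish on an FLRW background, and an expansion truncated at cubic order in scalar perturbations need not detect them.

\subsection{Quadratic 2-DOF theory and extended cuscuton}

For $\eta$ affine in $N$ and $\nu=0$, the action \eqref{S1} is the quadratic theory of Gao and Yao \cite{GaoYao}, which contains GR and the cuscuton. The function $\nu$ can be removed by a time-dependent rescaling of $h_{ij}$. A general $\eta$ amounts to a redefinition of the lapse, a freedom noted in Refs.~\cite{Iyonaga,MukNoui}. Class 1 is therefore not a new theory. What is new is that it is the only one.

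The extended cuscuton with a cubic term, Eqs.~(27) and (48) of Ref.~\cite{Iyonaga}, has $\gamma=0$, $\eta=b_0N+b_1$ and
\begin{equation}
F=\pm\frac{6\det\big[E^i_j\pm\frac13(\mu_4N+\nu_4)\delta^i_j\big]}{(\mu_5N+\nu_5)^2}+\mu_3E+\mu_2N+\nu_2 ,
\end{equation}
in the notation of that paper. The first condition was established there. The presence of a further constraint was inferred from the requirement that the phase space be even-dimensional, and our theorem decides when \eqref{second} actually holds.

For $b_0=0$ the theory is in Class 3. For $b_0\neq0$ and $\mu_5=0$ it is a special case of \eqref{S2}. For $b_0\mu_5\neq0$ it is in none of the classes, because the cubic part of $F$ then depends on $N$, which \eqref{class2} with $\gamma=0$ does not allow. In this last case the second condition fails.

A simple example shows the failure directly. Take
\begin{equation}
\mathcal L=R-\Lambda+K_{ij}K^{ij}-K^2+\alpha\det K^i_j,
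\end{equation}
for which $\partial\rho/\partial p^{ij}=K_{ij}$. Use the solutions of Appendix~\ref{app:mom} with $K^i_j=\mathrm{diag}(k_1,k_2,k_3)$. At $z=0$ the momentum constraint is $\partial_z[\alpha k_1k_2-2(k_1+k_2)]=0$, so
\begin{equation}
V^z=-\partial_z(k_1+k_2)=\frac{\alpha(k_1-k_2)}{2-\alpha k_1}\,\partial_zk_1 .
\end{equation}
This is nonzero for generic data whenever $\alpha\neq0$.

\subsection{Completion by terms with $d\geq4$}

The corollary relies on the truncation \eqref{model}. As observed by Mukohyama and Noui \cite{MukNoui}, a term independent of $N$ can be added to the Hamiltonian without changing the lapse constraint. Starting from \eqref{class1} with $\nu=0$, consider
\begin{align}
\mathcal H&=\frac{s_2}4\hp^2-\frac{3s_1}8p^2-\eta(R-\Lambda)-\beta_0-\mathcal V,\nonumber\\
\mathcal V&=\epsilon_1\hat p^{ij}R_{ij}+\epsilon_2\,p\,\hp^2+\epsilon_3\hp^3,\label{completion}
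\end{align}
where the $\epsilon_i$ are functions of time. This satisfies \eqref{first} and \eqref{second} exactly. Its Legendre transform exists for small $E_{ij}$ and $R_{ij}$ and can be ordered by $d$. The terms with $d\leq2$ are those of \eqref{class1}. The terms with $d=3$ are given by $\mathcal V$ evaluated at $\hp=2\hE/s_2$ and $p=-4E/(3s_1)$:
\begin{equation}
L_{d=3}=\frac{2\epsilon_1}{s_2}\hat E^{ij}R_{ij}-\frac{16\epsilon_2}{3s_1s_2^2}E\hE^2+\frac{8\epsilon_3}{s_2^3}\hE^3 .
\end{equation}

For $S^{\rm A1}$ we have $s_1=-2\chi/C_1$, $s_2=\sigma/C_1$ and $\kappa=-2C_2/(C_1C_4)$. Comparison with \eqref{candA} shows that the $d=3$ terms agree, apart from the removable term $-2D_3G^{ij}E_{ij}$, when
\begin{equation}
\epsilon_1=\frac{3C_4D_2}{C_1^2C_2},\qquad\epsilon_2=\frac{3D_2}{8C_1^3},\qquad c_1^{(0;3,0)}=\frac{8\epsilon_3C_1^3N^2}{\sigma^3}.
\end{equation}
For this choice of $c_1^{(0;3,0)}$, the action $S^{\rm A1}$ is thus the $d\leq3$ part of an exact 2-DOF theory with a GR limit. It has $\epsilon_1=-16\epsilon_2/\kappa$, whereas the exact theory allows any ratio.

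For $\epsilon_2=\epsilon_3=0$ the series stops at $d=4$. One obtains \eqref{class1} with $\hat E_{ij}$ replaced by $\hat E_{ij}+\epsilon_1\hat R_{ij}$. The corollary is therefore sharp, in the sense that it fails once curvature terms with $d=4$ are admitted. By contrast, no finite number of higher powers of $K_{ij}$ alone can complete a cubic term.

\section{Conclusion}\label{sec:5}

We have analyzed the Hamiltonian 2-DOF conditions for SCG with all parity-even monomials up to $d=3$ and an arbitrary polynomial in the extrinsic curvature. The first condition, evaluated mainly on homogeneous configurations with anisotropic curvature, removes every acceleration term. The second leaves three forms of the lapse constraint: that of GR, a linear relation between $R$ and $p$, and a condition on the momentum alone.

In the first case the Lagrangian must be the quadratic action \eqref{S1}. Exact theories of higher degree do exist, as the family \eqref{S2} shows, but none of them is close to GR. This settles the question left open in Ref.~\cite{YHG}. The actions $S^{\rm A2}$, $S^{\rm B2}$ and $S^{\rm C}$ are not exact, $S^{\rm A1}$ is exact only without its cubic terms, and $S^{\rm B1}$ is exact on an explicit subfamily. Nonlinear applications that require cubic interactions and a GR limit can use the completion \eqref{completion} instead.

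Our analysis is local and concerns the vacuum theory. It leaves open the full list of solutions of \eqref{class2b} and \eqref{class3}, the classification at $d=4$, and the coupling to matter.

\appendix

\section{Exact solutions of the constraints}

\subsection{Homogeneous configurations}\label{app:hom}

We use the following facts from Sec.~4 of Ref.~\cite{Milnor}. For any real $\theta_1$, $\theta_2$, $\theta_3$ there is a unimodular Lie group with a left-invariant orthonormal frame satisfying $[e_2,e_3]=\theta_1e_1$ and its cyclic permutations. In this frame the Ricci tensor is diagonal, with
\begin{equation}
(r_1,r_2,r_3)=2(\tau_2\tau_3,\ \tau_3\tau_1,\ \tau_1\tau_2),\qquad\tau_i=\tfrac12(\theta_1+\theta_2+\theta_3)-\theta_i .
\end{equation}
Hence every triple with $r_1r_2r_3>0$ occurs. Taking the signs $(+,-,-)$, we see that each small value of $R$ occurs together with an open set of small diagonal $\hat R_{ij}$.

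The frame satisfies $\nabla_{e_i}e_i=0$ and $\mathrm{div}\,e_i=0$ for each $i$. Every diagonal tensor with constant components is therefore divergence-free. Take $N$ constant and $\bE$ of this form. Then $\bp$ is also of this form, so the momentum constraint holds. The total derivatives in $\delta S/\delta N$ vanish, and the lapse constraint reduces to $L'=0$.

\subsection{Configurations with a lapse gradient}\label{app:lapse}

Let $f_1=f_2=g_1=0$ and $g_2\neq0$. Take a flat metric, $N=N_0+\varepsilon z$ with small $\varepsilon\neq0$, and $\bE=\frac13E(z)\bh+e(z)\,\mathrm{diag}(-1,-1,2)$. The constraints are
\begin{equation}
2\varepsilon\frac{\dd}{\dd z}(g_2E+g_0)=F'+\varepsilon^2(g_2'E+g_0'),\qquad\frac{\dd p^{zz}}{\dd z}=0 .
\end{equation}
The first can be solved for $\dd E/\dd z$. The second can then be solved for $\dd e/\dd z$, since $\partial p^{zz}/\partial e=4\Omega\neq0$ at $e=0$. A local solution thus exists for all initial values near the background, including those with $g_2E+g_0\neq0$.

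\subsection{Configurations with a momentum gradient}\label{app:mom}

Take $N$ constant and the metric $\dd z^2+a(z)^2(\dd x^2+\dd y^2)$, with $z$ along the given unit vector $k$. Let the orthonormal components of $\bp$ depend only on $z$, and prescribe $p_{AB}(z)$, with $A,B=1,2$, arbitrarily. The constraints are the ordinary differential equations
\begin{gather}
\partial_zp_{33}=-\frac{\partial_za}{a}(2p_{33}-p_{11}-p_{22}),\qquad\partial_zp_{A3}=-3\frac{\partial_za}{a}p_{A3},\nonumber\\
-4\frac{\partial_z^2a}{a}-2\Big(\frac{\partial_za}{a}\Big)^2=\rho(\bp).
\end{gather}
They have a local solution with $a=1$, $\partial_za=0$ and arbitrary $p_{i3}$ at $z=0$. There the connection vanishes and $\nabla_lp_{ij}=k_lq_{ij}$, where $q_{ij}$ is any symmetric tensor transverse to $k$.

\section{Class 1 with $\gamma\neq0$}\label{app:gamma}

Suppose that $\kappa\neq0$, $\mu=0$ and $\gamma\neq0$. Equation~\eqref{HJ} is
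\begin{equation}
\mathcal R=\frac\kappa4(\hat\partial F)^2-\frac{3\kappa}8(F_E+\gamma\mathcal R)^2+\Lambda .
\end{equation}
A pole of $\mathcal R$ at $\ell=0$ would leave an uncanceled double pole on the right. Hence $\mathcal R$ is a polynomial in $\bE$, and so is $p=F_E+\gamma\mathcal R$.

Expand $\mathcal R=R_0+R_1\hE^2+\cdots$ and $p=p_0+p_1\hE^2+\cdots$ as in \eqref{expand}. All the coefficients are polynomials in $E$, and degrees below refer to $E$. Put $\phi=3\kappa p_0/4$ and $\psi=1+\gamma\phi$. The first two orders give
\begin{align}
P'&=-\ell R_0,&P_E&=p_0-\gamma R_0,&R_0&=\Lambda-\tfrac38\kappa p_0^2,\label{order0}\\
\Omega'&=-\ell R_1,&\Omega_E&=p_1-\gamma R_1,&R_1&=\kappa\Omega^2-\phi p_1 .\label{order2}
\end{align}
From \eqref{order0} we have $P_{EE}=\psi\,\partial_Ep_0$, so \eqref{regular} implies that $\phi$ has degree $m\geq1$. The equality of the mixed derivatives of $P$ gives
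\begin{equation}
\ell\,\phi\,\phi_E=\psi\,\phi' .\label{mixed}
\end{equation}

The polynomials $\phi$ and $\psi$ are coprime, so $\psi$ divides the nonzero polynomial $\ell\phi_E$. Comparing degrees shows that $\gamma'\neq0$, and comparing leading coefficients gives $\ell\psi_E=m\gamma'\psi$. Thus $\psi$ is $\ell^m$ times a function of $(t,N)$. Equation~\eqref{mixed} now gives $\gamma\phi'=m\gamma'\phi$, and therefore $\psi'=(m+1)\gamma'\phi$. At the zero of $\ell$ we have $\phi=-1/\gamma$, so $\psi'\neq0$ there. For $\psi\propto\ell^m$ this is possible only if $m=1$.

Eliminating $p_1$ from \eqref{order2}, we find
\begin{equation}
\kappa\Omega^2=\psi R_1+\phi\,\Omega_E .
\end{equation}
Let $j$ be the degree of $\Omega$, which is not the zero polynomial by \eqref{regular}. Since $\ell$ has degree one, $\Omega'=-\ell R_1$ shows that $R_1$ has degree at most $j-1$. If $j=0$, the right side vanishes and the left side does not. If $j\geq1$, the right side has degree at most $j$ and the left side has degree $2j$. Both cases are impossible, so $\gamma=0$ in Class 1.

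\end{document}
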